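\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{patterns}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Av}{Av}
\newcommand{\symS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Iterated stack-sorting and decorated patterns]{Iterated stack-sorting and the limits of decorated patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Claesson and \'Ulfarsson described the West-$3$-stack-sortable permutations with decorated patterns. They asked whether stack-sorting preimages can be described for mesh patterns and for decorated patterns, and whether any kind of pattern is stable under taking preimages. We treat any number of passes through the stack. We give a stable kind of pattern that includes the classical patterns and translates into decorated patterns. We describe the preimages for all mesh patterns, allowing a decorated region to include points of the pattern when there are two or more passes. Finally, we prove that decorated patterns are not stable: adding one classical decoration to a marked mesh pattern can give a preimage that no finite set of decorated patterns describes.
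\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We regard permutations as words, write $\symS_n$ for the set of those of length $n$, and identify each entry with its value. The permutations avoiding all patterns in a set $P$ form the set $\Av(P)$. The \emph{stack-sort operator} $S$ reads a word of distinct numbers from left to right. Before pushing an entry it pops all smaller entries from the stack to the output, and when the input is exhausted it empties the stack. We write $S^{-t}(A)$ for the set of permutations $\pi$ with $S^t(\pi)\in A$.

Knuth~\cite{K} proved that $S^{-1}(\Av(21))=\Av(231)$. West~\cite{W} described $S^{-2}(\Av(21))$ by $2341$ and the barred pattern $3\bar5241$, which is a mesh pattern in the sense of Br\"and\'en and Claesson~\cite{BC}. For $S^{-3}(\Av(21))$, Claesson and \'Ulfarsson~\cite{CU,U} gave a list of ten \emph{decorated} patterns. They also gave an algorithm that describes $S^{-1}(\Av(p))$ for any classical pattern $p$. They asked whether it extends to mesh patterns, whether it extends to decorated patterns, and whether some notion of pattern is stable under $S^{-1}$.

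Magnusson and \'Ulfarsson~\cite{MU} extended the algorithm to certain mesh patterns, still for one pass. Albert, Bouvel and F\'eray~\cite{ABF} handled any number of passes by replacing patterns with sentences of first-order logic. Their work leaves open whether the resulting sets can be described by decorated patterns.

We prove the following for every number $t\ge1$ of passes.

\begin{enumerate}
\item There is a kind of pattern, which we call \emph{rising}, that includes the classical patterns, is stable under $S^{-1}$, and translates into decorated patterns. Hence $S^{-t}(\Av(P))$ is described by finitely many decorated patterns for every finite set $P$ of classical patterns (Theorem~\ref{thm:classical}).
\item If $P$ is any finite set of mesh patterns, then $S^{-t}(\Av(P))$ is described by finitely many \emph{inclusive} decorated patterns, in which a region may contain points of the pattern as well as boxes. For $t=1$ the original decorated patterns suffice (Theorem~\ref{thm:mesh}).
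\item There is a marked mesh pattern $q_t$ of length three, with one further region required to avoid $361524$, such that no finite set of decorated patterns, inclusive or not, describes $S^{-t}(\Av(q_t))$ (Theorem~\ref{thm:negative}).
\end{enumerate}

The descriptions in (1) and (2) can be computed. Statement (3) shows that (2) fails as soon as one classical decoration is admitted. It also shows that decorated patterns are strictly weaker than first-order logic, so (1) and (2) cannot be deduced from~\cite{ABF} by a general translation. We do not know whether inclusive regions are needed in (2) when $t\ge2$.

\section{Decorated patterns and the stack}

\subsection{Decorated patterns}

The horizontal and vertical lines through an occurrence of $p\in\symS_k$ cut the graph of a permutation into \emph{boxes} $(i,j)$, $0\le i,j\le k$, where $i$ is the column and $j$ the row. A \emph{region} is a set of boxes. An \emph{inclusive region} is a set of boxes and points of $p$. The \emph{content} of a region is the standardization of the subword lying in it. For example, take the entry $3$ of $461352$ as an occurrence of $1$. The region $\{(0,0),(1,1)\}$ has content $12$, and adding the point itself gives an inclusive region with content $123$.

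\begin{definition}[\cite{CU,U}]
A \emph{decorated pattern} is a classical pattern $p$ with finitely many pairs $(R,q)$, where $R$ is a region and $q$ is a previously constructed decorated pattern. An occurrence is an occurrence of $p$ for which the content of each $R$ avoids the corresponding $q$. The \emph{depth} is one more than the largest depth of these $q$, and is $1$ if there are none.
\end{definition}

Allowing inclusive regions at all levels gives the \emph{inclusive decorated patterns}. A box is \emph{shaded} if it must avoid $1$, and a \emph{mesh pattern} has no decorations other than shading. We allow $p$ to have length zero. A decoration can then also demand containment, as in~\cite{MU}, and in particular a region can be \emph{marked} as containing at least a given number of entries.

Call a set of permutations \emph{describable} if it equals $\Av(Q)$ for a finite set $Q$ of decorated patterns. Define \emph{inclusively describable} in the same way.

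\begin{lemma}\label{lem:closure}
Describable sets are closed under Boolean operations. If $A_1,\dots,A_m$ are describable and $R_1,\dots,R_m$ are regions of $p$, then the permutations having an occurrence of $p$ with the content of each $R_l$ in $A_l$ form a describable set. The inclusive versions of these statements also hold.
\end{lemma}

\begin{proof}
We have $\Av(Q)\cap\Av(Q')=\Av(Q\cup Q')$. The complement of $\Av(Q)$ is $\Av(q)$, where $q$ has length zero and its only box is decorated with all members of $Q$. The set in the second statement consists of the permutations containing one decorated pattern.
\end{proof}

\subsection{One pass through the stack}

Write $x\prec y$ if $x$ is to the left of $y$. An entry $x$ is output before a smaller entry $y$ exactly when it is popped before $y$ is pushed. This gives the familiar rule that, for $x>y$,
\begin{equation}\label{eq:rule}
x\prec y\text{ in }S(w)\quad\Longleftrightarrow\quad x\prec z\prec y\text{ in $w$ for some }z>x.
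\end{equation}

Let $T(w)$ be the output at the moment when the last entry of $w$ has been pushed. The stack then holds the right-to-left maxima of $w$, so $T(w)$ is $S(w)$ with those entries removed. For example, $S(461352)=413256$ and $T(461352)=413$. If $w$ is a prefix of $w'$, then $T(w)$ is a prefix of $T(w')$. Both $S$ and $T$ commute with deleting all entries below a given value.

\section{Preimages of classical patterns}\label{sec:classical}

\subsection{Rising patterns}

An occurrence of $3\bar5241$ is an occurrence of $3241$ that cannot be turned into $35241$ by adjoining a new largest entry. We iterate this construction.

\begin{definition}
A \emph{rising pattern} of length $k\ge0$ consists of $p\in\symS_k$ and two finite sets of previously constructed rising patterns of length $k+1$, called \emph{required} and \emph{forbidden}. An occurrence is an occurrence of $p$ that extends to an occurrence of each required pattern, and of no forbidden pattern, by adjoining a new largest entry. Different required patterns may use different entries.
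\end{definition}

It is convenient to write these patterns as formulas. A \emph{rising formula} of arity $k$ is a condition on entries $x_1<\dots<x_k$ that is a Boolean combination of atoms $x_i\prec x_j$ and of statements
\[
\text{there is an entry $x_{k+1}>x_k$ such that }\psi(x_1,\dots,x_{k+1}),
\]
where $\psi$ is a rising formula of arity $k+1$. When $k=0$ the inequality is omitted and we speak of a \emph{rising sentence}.

Being an occurrence of a rising pattern is a rising formula. Conversely, induction and disjunctive normal form show that each rising formula holds exactly for the occurrences of some finite set of rising patterns. So the sets $\Av(P)$, with $P$ a finite set of rising patterns, are the sets defined by rising sentences.

In Section~\ref{sec:mesh} entries will also carry labels from a finite set. In that case we allow atoms specifying the label of $x_i$.

Let $F$ be an operator that deletes some entries and rearranges the others, keeping their values and labels. We call $F$ \emph{rising} if there are rising formulas saying that $x_1$ survives and, for surviving entries $x_1<x_2$, that $x_2\prec x_1$ in the image. By~\eqref{eq:rule}, $S$ is rising. So is $T$, under which an entry survives when it has a larger entry to its right. The next lemma uses the substitution method of~\cite{ABF}, with the added observation that the formulas remain rising.

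\begin{lemma}\label{lem:pullback}
Let $F$ be a rising operator and $\phi$ a rising formula of arity at most two. Then ``the given entries survive and satisfy $\phi$ in $F(w)$'' is a rising formula about $w$. In particular, a composition of rising operators is rising.
\end{lemma}

\begin{proof}
An atom that does not involve $x_{k+1}$ can be moved outside the quantifier over $x_{k+1}$ by considering its two truth values separately. Working outwards, we may assume that every order atom at arity $k$ has the form $x_k\prec x_i$ with $i<k$. Replace it by the formula for $x_k\prec x_i$ in $F(w)$. That formula quantifies only above $x_k$, so the result is rising. Finally, require every free or quantified entry to survive.
\end{proof}

\subsection{Translation into decorated patterns}

A decoration sees only the content of its region, and so it forgets the entries chosen earlier. We remember those entries by making them the smallest ones in the region.

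\begin{lemma}\label{lem:translate}
For a rising formula $\phi$ of arity $k$, let $L(\phi)$ be the set of permutations of length at least $k$ in which $\phi(1,\dots,k)$ holds.
\begin{enumerate}
\item[(a)] If $\phi$ uses no labels, then $L(\phi)$ is describable.
\item[(b)] Fix a word $\ell$ of $n$ labels. Consider permutations of length at least $n$, label their first $n$ entries by $\ell$, and label all others by $0$. Then $L(\phi)$ is inclusively describable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $\phi$. Having a given length, or at least a given length, is describable, so Lemma~\ref{lem:closure} handles Boolean operations. The entries $1,\dots,k$ form the pattern $p$ exactly when $p$ occurs with all rows but the top one shaded. This handles atoms.

Suppose that $\phi$ asserts the existence of $x_{k+1}$ satisfying $\psi$. The truth of $\psi$ does not depend on entries with values strictly between $x_k$ and $x_{k+1}$. Hence $\pi\in L(\phi)$ if and only if, for some $y\ge k$, deleting $k+1,\dots,y$ and standardizing gives a member of $L(\psi)$. For $y=k$ this says $\pi\in L(\psi)$. For $y>k$, take the entries $k+1$ and $y$ as an occurrence of $1$, $12$ or $21$. The condition is that the bottom row has exactly $k$ entries and that the union of the bottom and top rows has content in $L(\psi)$. Now apply Lemma~\ref{lem:closure}.

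(b) We use the same induction, for all $\ell$ at once. Take as the occurrence the first $n$ entries, the entries $1,\dots,k$ and, in the existential step, $x_{k+1}$. There are finitely many cases for their pattern and their roles in it, and shading the first $n$ columns and the lowest $k$ rows enforces these roles. Each case decides all atoms. The subword consisting of $1,\dots,k$ and the entries at least $x_{k+1}$ fills an inclusive region. The case determines which subword of $\ell$ labels its initial entries, so the induction hypothesis applies.
\end{proof}

Both lemmas are constructive, and together they give our first theorem.

\begin{theorem}\label{thm:classical}
Given $t\ge1$ and a finite set $P$ of rising patterns, for instance classical ones, one can compute a finite set $P'$ of rising patterns and a finite set $Q$ of decorated patterns such that
\[
S^{-t}(\Av(P))=\Av(P')=\Av(Q).
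\]
\end{theorem}

One pass of bubble-sort leaves $x$ before a smaller entry $y$ exactly when $x\prec y$ and $z\prec y$ for some $z>x$. It is therefore rising, and the theorem holds for every composition of stack-sort and bubble-sort passes.

\section{Preimages of mesh patterns}\label{sec:mesh}

A shaded box can be bounded from above, which rising formulas do not provide for. We shall reduce the emptiness of a box to the statement that a factor of the permutation is emptied by $t$ passes. The main point is that only boundedly many outside entries can ever enter such a factor.

\subsection{Following a gap through the stack}

Let $\pi\in\symS_n$. For $0\le i\le n$, \emph{gap} $i$ is the place after the first $i$ entries. Put
\[
P_r(i)=T^r\bigl(\pi(1)\dotsm\pi(i)\bigr).
\]
This is a prefix of $S^r(\pi)$, and it grows weakly with $i$. Let $e_i(x)$ be the least $r\ge0$ with $x\notin P_r(i)$. For $r\ge1$, the entries with $e_i=r$ are the right-to-left maxima of $P_{r-1}(i)$. These sets of maxima were studied by Defant~\cite{D}, and they are the columns of Zhang's stack-sorting tableaux~\cite{Z}.

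\begin{lemma}\label{lem:gaps}
Let $y<x$ be entries of $\pi$.
\begin{enumerate}
\item[(a)] If $i$ is a gap adjacent to $y$, then $x\prec y$ in $S^r(\pi)$ if and only if $x\in P_r(i)$.
\item[(b)] If $x\in P_r(k)\setminus P_r(k-1)$, then the following are equivalent: $y$ is to the left of gap $k$ in $\pi$; $y\prec x$ in $S^r(\pi)$; $y\in P_r(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:rule} and induction, the order of $x$ and $y$ after $r$ passes depends only on the pattern formed by $y$ and the entries at least $x$. We may therefore replace $y$ by a new entry $0$ in gap $i$. Since $S(w0w')$ begins with $T(w)0$, the entries before $0$ after $r$ passes form $P_r(i)$. This proves (a).

For (b), apply (a) to the gap just before $y$. If $y$ is to the left of gap $k$, we get $y\prec x$ in $S^r(\pi)$, so $y$ lies in the prefix $P_r(k)$. Otherwise $x\prec y$ in $S^r(\pi)$, and $y\notin P_r(k)$ by definition.
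\end{proof}

A \emph{threshold} is an entry, $0$ or $\infty$. For a threshold $a$ and gaps $i\le j$, let $N_r(a;i,j)$ be the statement that $P_r(j)\setminus P_r(i)$ has no entry larger than $a$.

\begin{lemma}\label{lem:noexit}
Let $r\ge1$ and let $a<b$ be thresholds. No entry $y$ with $a<y<b$ has $e_j(y)=r$ if and only if there is a gap $k\le j$ such that
\begin{enumerate}
\item[(i)] $N_{r-1}(a;k,j)$ holds, and
\item[(ii)] $k=0$, or some entry $x\ge b$ lies in $P_{r-1}(k)\setminus P_{r-1}(k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k$ exists, and let $y\in P_{r-1}(j)$ with $a<y<b$. By (i), $y\in P_{r-1}(k)$, so $k>0$. By Lemma~\ref{lem:gaps}(b), $y$ precedes $x$ there. Thus $y$ is not a right-to-left maximum of $P_{r-1}(j)$.

Conversely, let $k$ be least such that $P_{r-1}(j)\setminus P_{r-1}(k)$ has no entry at least $b$. Then (ii) holds. If (i) failed, the largest entry of this suffix would lie between $a$ and $b$ and would be a right-to-left maximum of $P_{r-1}(j)$.
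\end{proof}

\subsection{Testable conditions}

We now consider conditions on $\pi$ and finitely many named entries. A gap is specified as an end of $\pi$, or as lying just before or just after a named entry. A condition is \emph{basic} if it prescribes relative positions and values of named entries, or if it requires an inclusive region of their grid to have content in an inclusively describable set. A condition is \emph{testable} if it is built from basic conditions by finite conjunctions, finite disjunctions and existential quantification over entries.

\begin{lemma}\label{lem:testable}
A testable condition with no free entries defines an inclusively describable set.
\end{lemma}

\begin{proof}
Write it as a disjunction of existentially quantified conjunctions of basic conditions. Split each disjunct according to the equalities among the named entries and the pattern they form. A box of a coarser grid is a union of boxes and points of this finer grid. Each basic condition therefore concerns an inclusive region of the finer grid, and Lemma~\ref{lem:closure} applies.
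\end{proof}

Here inclusive regions matter: with ordinary regions, naming an entry would delete it from every region in which it lies.

\begin{lemma}\label{lem:exit}
For each $r$, the conditions $e_i(x)>r$ and $e_i(x)\le r$ are testable.
\end{lemma}

\begin{proof}
If $x$ is to the right of gap $i$, then $e_i(x)=0$. Otherwise let $w$ be the subword of entries at least $x$ to the left of the gap. Then $e_i(x)>r$ says that the smallest entry of $w$ survives in $T^r(w)$. This property of $w$ and its negation are describable by Lemmas~\ref{lem:pullback} and~\ref{lem:translate}(a).
\end{proof}

\begin{proposition}\label{prop:window}
For each $t\ge0$, the condition $N_t(a;i,j)$ is testable.
\end{proposition}

\begin{proof}
We use induction on $t$. The condition $N_0$ says that a rectangle is empty, so let $t\ge1$. Throughout the proof we disregard entries that are at most $a$.

Write $P_r(j)=P_r(i)W_r$. Let $U_r$ be the decreasing word formed by the entries with $e_i=r$. It is the content of the stack after $P_{r-1}(i)$ has been read, so
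\[
W_r=T(U_rW_{r-1}).
\]
Let $V_r$ consist of the $t$ smallest entries of $U_r$, or of all its entries if there are fewer than $t$. Put
\[
W_0'=W_0,\qquad W_r'=T(V_rW_{r-1}').
\]

We claim that $W_t$ is empty if and only if $W_t'$ is. This is clear if the two sequences agree up to step $t$. Otherwise let $r\ge1$ be the first step at which they differ. Then $V_r\ne U_r$, so $V_r$ has $t$ entries. All of them are popped while $W_{r-1}$ is read, since otherwise the rest of $U_r$ would have no effect. Thus both $W_r$ and $W_r'$ contain an increasing subsequence of length $t$. Under $T$, an increasing subsequence loses at most its last entry and stays increasing. Only $t-r<t$ steps remain, so neither $W_t$ nor $W_t'$ is empty. This proves the claim.

Now name the at most $t^2$ entries of $V_1,\dots,V_t$. To check the choice of $V_r$, test that its entries exceed $a$ and have $e_i=r$. Then test that no entry with $e_i=r$ has a value strictly between two consecutive members of $\{a\}\cup V_r$. If $V_r$ has fewer than $t$ entries, add $\infty$ to this set. These conditions are testable by Lemmas~\ref{lem:noexit} and~\ref{lem:exit} and the induction hypothesis, since $r-1<t$.

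It remains to test whether $W_t'$ is empty. Take the subword of $\pi$ formed by all the $V_r$ and $W_0$. Label the entries of $V_r$ by $r$ and those of $W_0$ by $0$, so that the entries with positive labels come first. Rearranging this word into $V_t\dotsm V_1W_0$ is a rising operator. So is applying $T$ to the entries with labels at most $r$ while keeping the other entries in front. Doing the latter for $r=1,\dots,t$ produces $W_t'$. Its emptiness is therefore a rising sentence about the labelled subword, and Lemma~\ref{lem:translate}(b) completes the proof.
\end{proof}

\begin{example}
Take $\pi=461352$, $a=0$, $i=4$ and $j=6$. Then $W_0=52$, $U_1=63$ and $U_2=41$. Hence $W_1=T(6352)=3$ and $W_2=T(413)=1$. Both $3$ and $1$ have entered the factor from the left.
\end{example}

\begin{theorem}\label{thm:mesh}
Given $t\ge1$ and a finite set $P$ of mesh patterns, one can compute a finite set $Q$ of inclusive decorated patterns such that
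\[
S^{-t}(\Av(P))=\Av(Q).
\]
For $t=1$, one can take ordinary decorated patterns whose only decorations are $1$ and $12$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:closure} and~\ref{lem:testable}, it suffices to test whether some named entries form an occurrence of a given mesh pattern in $S^t(\pi)$. Their order there is testable by Lemmas~\ref{lem:gaps}(a) and~\ref{lem:exit}.

Consider a shaded box. Let $a<b$ be the thresholds bounding its row, and let $B$ be the set of entries strictly between them. Introduce a formal last gap $\infty$ with $P_t(\infty)=S^t(\pi)$. For an entry $u$ of the occurrence, the members of $B$ that precede $u$ in $S^t(\pi)$ form a set $B\cap P_t(i)$. Indeed, by Lemma~\ref{lem:gaps} we may choose $i$ as follows.
\begin{itemize}
\item If $u\le a$, take a gap adjacent to $u$.
\item If $u\ge b$ and $u\in P_t(n)$, take the least $i$ with $u\in P_t(i)$.
\item If $u\ge b$ and $u\notin P_t(n)$, take $i=\infty$.
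\end{itemize}
Each choice is testable. For the left and right ends of $S^t(\pi)$ we use $0$ and $\infty$. The two sides of the box thus give gaps $i$ and $j$, and the box is empty exactly when
\begin{equation}\label{eq:box}
B\cap P_t(j)\subseteq P_t(i).
\end{equation}
This is automatic if $j\le i$, so assume $i<j$.

For $i\le k\le n$, let $Z(k)$ say that every member of $B$ to the left of gap $k$ lies in $P_t(i)$. Equivalently, no member of $B$ lies between gaps $i$ and $k$, and none has $1\le e_i\le t$. So $Z(k)$ is testable by Lemmas~\ref{lem:noexit} and~\ref{lem:exit} and Proposition~\ref{prop:window}. If $j=\infty$, then~\eqref{eq:box} is $Z(n)$. Otherwise we claim that it is equivalent to the testable condition
\[
N_t(a;i,j),\quad\text{or}\quad N_t(a;k,j)\text{ and }Z(k)\text{ for some $k$ with }i\le k\le j.
\]
Either alternative implies~\eqref{eq:box}. Conversely, assume~\eqref{eq:box}, and let $k\ge i$ be least such that $P_t(j)\setminus P_t(k)$ has no entry at least $b$. Then $N_t(a;k,j)$ holds. If $k>i$, some entry at least $b$ lies in $P_t(k)\setminus P_t(k-1)$. By Lemma~\ref{lem:gaps}(b), each member of $B$ to the left of gap $k$ lies in $P_t(k)$, and hence in $P_t(i)$ by~\eqref{eq:box}. So $Z(k)$ holds. All steps are constructive, and the first assertion follows.

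Now let $t=1$. For $r\le1$, the conditions of Lemma~\ref{lem:exit} need only relative positions, an empty rectangle or one more named entry. Apart from conditions of these kinds, we have used only the emptiness of $W_1'$, which says that the subword $V_1W_0$ is decreasing. An inclusive region has decreasing content exactly when its points decrease, the union of its boxes avoids $12$, and each of its boxes lying southwest or northeast of one of its points is empty. Thus ordinary regions suffice in Lemma~\ref{lem:testable}.
\end{proof}

A mesh pattern with marked regions expands into finitely many mesh patterns, so the theorem covers these as well.

\section{Preimages of decorated patterns}\label{sec:negative}

\subsection{The pattern}

Fix $t\ge1$. The pattern $q_t$, shown in Figure~\ref{fig:q}, has underlying pattern $123$. Its bottom row and its box $(0,2)$ are shaded. Its box $(2,2)$ must contain at least $t$ entries. The region $\{(0,1),(0,3),(2,2)\}$ must avoid $361524$.

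\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.6]
\foreach \x/\y in {0/0,1/0,2/0,3/0,0/2}
  \fill[pattern=north east lines] (\x,\y) rectangle +(1,1);
\foreach \x/\y in {0/1,0/3,2/2}
  \fill[black!18] (\x,\y) rectangle +(1,1);
\draw (0.01,0.01) grid (3.99,3.99);
\foreach \x in {1,2,3} \filldraw (\x,\x) circle (4pt);
\node at (2.5,2.5) {$t$};
\end{tikzpicture}
\caption{The pattern $q_t$. The three gray boxes together avoid $361524$}
\label{fig:q}
\end{figure}

Call the word $\pi^\circ=T^t(\pi)$ the \emph{core} of $\pi$, and call the remaining entries \emph{loose}. A loose entry $x$ is \emph{free} if the word $\pi^\circ x$ avoids $361524$. Loose entries with consecutive values are either all free or all not free. We say that $\pi$ is \emph{live} if it has $t+2$ free entries with consecutive values. As usual, $X\ominus Y$ denotes the skew sum, in which $X$ is placed above and to the left of $Y$.

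\begin{lemma}\label{lem:live}
The permutation $S^t(\pi\ominus1)$ contains $q_t$ if and only if $\pi$ is live.
\end{lemma}

\begin{proof}
Write the last entry as $0$. If $\lambda$ is increasing, then $S(w0\lambda)=T(w)0\lambda'$, where $\lambda'$ is the increasing merge of $\lambda$ with the right-to-left maxima of $w$. Hence $S^t(\pi0)$ consists of $\pi^\circ$, then $0$, then the loose entries in increasing order.

Since the bottom row is shaded, an occurrence of $q_t$ has the form $0yz$ with $y<z$ loose. The box $(0,2)$ is empty when all of $y,\dots,z$ are loose, and the mark then says that there are at least $t+2$ of them. The decorated region holds $\pi^\circ$ followed by $y+1,\dots,z-1$. The last two values of $361524$ are not consecutive, so an occurrence of it uses at most one of $y+1,\dots,z-1$. The decoration therefore says that these entries are free.
\end{proof}

\subsection{A class of test permutations}

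To \emph{inflate} an entry by a permutation $X$ is to replace it by a copy of $X$ that is an \emph{interval}, meaning that it is consecutive in both position and value. If $\alpha$ has $h$ right-to-left maxima, let $\alpha[X_1,\dots,X_h]$ be the result of inflating them, from left to right, by the nonempty permutations $X_1,\dots,X_h$. The other entries of $\alpha$ are not inflated.

Let $\F$ be the smallest set that contains $1$ and the empty permutation and is closed under this operation for all $\alpha$ of length at most five. A right-to-left maximum remains one when other entries are deleted. By induction, $\F$ is closed under deleting entries.

\begin{lemma}\label{lem:core}
Let $\pi=\alpha[X_1,\dots,X_h]$, where $|\alpha|\le5$ and all $X_l$ are in $\F$.
\begin{enumerate}
\item[(a)] The entries of $X_l$ in $\pi^\circ$ form a factor equal to $X_l^\circ$. If all $X_l^\circ$ are nonempty, then no uninflated entry is loose.
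\item[(b)] The core $\pi^\circ$ avoids $361524$.
\item[(c)] An entry of $X_l$ that is free in $\pi$ is free in $X_l$. The converse holds if $|\alpha|\le4$ or $l=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ is a nonempty interval of $AXB$ and that $B$ lies below $X$. The first entry of $X$ pops all smaller entries, and whatever is left on the stack stays there. So $T(AXB)=A'\,T(X)\,T(B)$, where $A'$ consists of entries of $A$ and includes all those below $X$. Iterating gives (a), since each uninflated entry lies below and to the left of some $X_l$.

By (a), the core splits into at most $|\alpha|$ intervals, each of which is some $X_l^\circ$ or a single entry. The permutations $35142$ and $361524$ are simple: they have no proper interval with more than one entry. An occurrence of either therefore lies in one of the intervals or has at most one entry in each. Since $361524$ has six entries, (b) follows by induction on the construction of $\pi$.

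The first statement in (c) follows from (a). For the converse, let $x\in X_l$ be loose and suppose that $\pi^\circ x$ contains $361524$. By (b) the occurrence ends in $x$, and its other five entries form $35142$. Two of them lie in the same interval. For $|\alpha|\le4$ this is the pigeonhole principle, and for $l=1$ the two entries above $x$ both lie in $X_1$. Hence all five lie in one $X_m^\circ$. The value of $x$ is between two of them, so $m=l$. Thus $x$ is not free in $X_l$.
\end{proof}

Call a nonempty member of $\F$ \emph{dead} if it is not live and its smallest entry is not loose. The permutation $\iota=12\dotsm(t+1)$ is dead. The decreasing permutation $\delta$ of length $t+2$ is a live member of $\F$.

A \emph{context} $D$ is a permutation with a distinguished entry $\square$, called its \emph{hole}. We write $D[X]$ for the result of inflating the hole by $X$, or of deleting the hole if $X$ is empty. Contexts are multiplied by the rule $DD'[X]=D[D'[X]]$. The entries of $D$ other than the hole fall into four \emph{quadrants} around it.

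A context $D$ is \emph{good} if its hole is a right-to-left maximum and, for every $X\in\F$, the permutation $D[X]$ lies in $\F$, is live if $X$ is live, and is dead if $X$ is dead. Products of good contexts are good.

Our basic building block is
\[
E(A,B)=35142[A,\ \iota\ominus B,\ \iota].
\]
The next lemma says that it transmits the status of $A$ and hides that of $B$. Moreover, the hiding is only visible when three quadrants around $B$ are seen together.

\begin{lemma}\label{lem:good}
The following contexts are good.
\begin{enumerate}
\item[(a)] Any $\alpha[X_1,\dots,X_h]$ with $|\alpha|\le4$, in which one $X_l$ is the hole and the others are dead.
\item[(b)] $E(\square,B)$, for any $B\in\F$.
\item[(c)] The result of deleting any one of the northwest, southwest and southeast quadrants from $E(A,\square)$, where $A$ is dead.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), membership in $\F$ is clear, and live permutations stay live by Lemma~\ref{lem:core}.

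Fill the hole in (a) with a dead permutation. By Lemma~\ref{lem:core}(a), neither an uninflated entry nor the smallest entry of any $X_l$ is loose. So the smallest entry of the result is not loose, and loose entries with consecutive values lie in a single $X_l$. By Lemma~\ref{lem:core}(c), the result is dead.

For (b), let $A$ be dead. Denote the two uninflated entries of $E(A,B)$ by $3$ and $1$. In each of the $t$ passes they are popped by the entries immediately following them, so the core is
\[
3\;A^\circ\;1\;\iota^\circ\;B^\circ\;\iota^\circ.
\]
It contains $1$, $3$ and the smallest entries of $A$ and of both copies of $\iota$. Loose entries with consecutive values therefore lie within $A$, within a copy of $\iota$, or within $B$. Neither $A$ nor $\iota$ supplies $t+2$ such entries that are free. If $x\in B$ is loose, then $3$, an entry of $A^\circ$, $1$, the two entries $\iota^\circ$ and $x$ form $361524$. So no entry of $B$ is free, and $E(A,B)$ is dead.

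The three contexts in (c) are
\[
3142[\square,\iota],\qquad 4321[A,\iota,\square,\iota],\qquad 2413\bigl[A,\,21[\iota,\square]\bigr].
\]
They are products of contexts from (a).
\end{proof}

\begin{example}
For $t=1$ we have $E(12,321)=4\ 10\ 11\ 1\ 8\ 9\ 7\ 6\ 5\ 2\ 3$, with core $4\ 10\ 1\ 8\ 2$. The entries $5,6,7$ are loose, but appending any of them to the core gives the pattern $361524$. So this permutation is dead, although $321$ is live.
\end{example}

\subsection{Permutations that decorated patterns cannot distinguish}

We use a back-and-forth equivalence in the style of the Ehrenfeucht--Fra\"iss\'e games in~\cite{ABF}. The difference is that after each round we pass to a region and forget the chosen entries.

Fix $k\ge1$. When some entries of $X$ have been chosen, write $X_R$ for the content of an inclusive region $R$ of their grid. Let $X\equiv_0Y$ hold for all $X$ and $Y$. A set of entries of $Y$ is a \emph{$d$-answer} to a set of entries of $X$ if the two sets form the same pattern and $X_R\equiv_dY_R$ for all $R$. Put $X\equiv_{d+1}Y$ if every set of at most $k$ entries in either permutation has a $d$-answer in the other.

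A \emph{mask} $\mu$ deletes a specified set of quadrants from every context. Note that $\mu(DD')=\mu(D)\mu(D')$. If all chosen entries of $D[X]$ lie in $X$, then each quadrant of $D$ lies in the corresponding corner box of the grid. Hence
\begin{equation}\label{eq:mask}
D[X]_R=\mu(D)[X_R],
\end{equation}
where $\mu$ depends only on $R$.

\begin{lemma}\label{lem:game}
The following hold for every $d\ge0$.
\begin{enumerate}
\item[(a)] The relation $\equiv_d$ is an equivalence with finitely many classes. Equivalent permutations contain the same inclusive decorated patterns of depth at most $d$ whose underlying patterns, at all levels, have length at most $k$.
\item[(b)] If $X\equiv_dY$, then $D[X]\equiv_dD[Y]$. Moreover, a $d$-answer in $Y$ to entries of $X$ gives a $d$-answer in $D[Y]$ to entries of $D[X]$ when the same entries of $D$ are added to both sets.
\item[(c)] There is an $n$ such that $D^n[X]\equiv_dD^{n+1}[X]$ for all $D$ and $X$.
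\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on $d$.

(a) For each choice of at most $k$ entries, record their pattern and the $\equiv_d$-class of the content of each region. Two permutations are related by $\equiv_{d+1}$ exactly when they have the same set of records, and there are finitely many possible records. The records also determine which of the stated patterns of depth at most $d+1$ occur.

(b) Choose the same entries of $D$, and entries forming the same pattern in $X$ and $Y$. Each region then has contents $D'[X_R]$ and $D'[Y_R]$, for a common context $D'$ and a common region $R$. So the first statement for $d$ implies the second for $d$, and this implies the first for $d+1$.

(c) Suppose that $n$ works for $d$, and put $N=(k+1)(n+1)$. If at most $k$ entries are chosen in $D^N[X]$ or $D^{N+1}[X]$, then some $n+1$ consecutive copies of $D$ contain none of them. Obtain the other permutation by inserting or removing one copy there, and answer with the same entries. By~\eqref{eq:mask}, part (b) and the induction hypothesis applied to each $\mu(D)$, this is a $d$-answer. So $N$ works for $d+1$.
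\end{proof}

Part (c) is the aperiodicity condition from Sch\"utzenberger's theory of star-free languages~\cite{Sch}. The next lemma is a standard consequence of it.

\begin{lemma}\label{lem:absorb}
For each $d$ there is a good context $u$ such that
\[
\mu(ugu)[X]\equiv_d\mu(u)[X]
\]
for all good contexts $g$, all masks $\mu$ and all permutations $X$.
\end{lemma}

\begin{proof}
For good contexts, write $g\sim g'$ if $\mu(g)[X]\equiv_d\mu(g')[X]$ for all $\mu$ and $X$. By Lemma~\ref{lem:game}, this equivalence respects products, has finitely many classes, and satisfies $g^n\sim g^{n+1}$. Let $u$ be a product of representatives of all classes.

Given $g$, one of the factors represents $ugu$, so $u\sim augub$ for some good $a$ and $b$. Iterating in two ways gives
\[
u\sim a^nu(gub)^n\qquad\text{and}\qquad u\sim(aug)^nub^n.
\]
The first relation implies $ugub\sim u$, and the second implies $ub\sim u$. Therefore $ugu\sim ugub\sim u$.
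\end{proof}

We now construct a context that preserves the difference between live and dead permutations but conceals it from decorated patterns. The blocks $E(\square,B)$ let us place a decoy $B$ of every equivalence class beside the hole.

\begin{proposition}\label{prop:hide}
For each $d$ there is a good context $C$ such that $C[X]\equiv_dC[Y]$ for all $X,Y\in\F$.
\end{proposition}

\begin{proof}
For $d=0$ take $C=\square$. Suppose that $C$ works for $d$, and take $u$ from Lemma~\ref{lem:absorb}. Choose $\tau_1,\dots,\tau_r\in\F$ representing all classes of $\equiv_{d+1}$ that meet $\F$. Put
\[
f_i=E(\square,\tau_i)\,C,\qquad K=C\,u\,f_1\dotsm f_r\,u.
\]
These contexts are good by Lemma~\ref{lem:good}(b). We show that $K^{k+1}$ works for $d+1$.

Let $X,Y\in\F$ and choose at most $k$ entries of $K^{k+1}[X]$. By symmetry it is enough to answer them in $K^{k+1}[Y]$. Some copy of $K$ contains no chosen entry. Singling out that copy, write
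\[
K^{k+1}[X]=K^sK[Z],\qquad K^{k+1}[Y]=K^sK[Z'],
\]
where $Z,Z'\in\F$. By Lemma~\ref{lem:game}(b), we need only find a $d$-answer in $K[Z']$ to the chosen entries of $K[Z]$. All of these lie in $Z$.

Regard them as entries of $u[Z]$. Choose $i$ with $\tau_i\equiv_{d+1}u[Z]$, and take a $d$-answer to them in $\tau_i$. We use this answer in the copy of $\tau_i$ belonging to the factor $f_i$ of $K[Z']$. Seen from that copy,
\[
K[Z']=C\,u\,h\,m[\tau_i],
\]
where
\[
h=f_1\dotsm f_{i-1},\qquad m=E(C[V],\square),\qquad V=f_{i+1}\dotsm f_r\,u[Z']\in\F.
\]
Let $R$ be a region and $\mu$ its mask. By~\eqref{eq:mask}, we must prove
\begin{equation}\label{eq:goal}
\mu(K)[Z_R]\equiv_d\mu(Cuhm)[(\tau_i)_R].
\end{equation}
Our choice of answer gives
\begin{equation}\label{eq:answer}
(\tau_i)_R\equiv_d\mu(u)[Z_R].
\end{equation}

Suppose first that $\mu$ keeps the northwest, southwest and southeast quadrants. The contexts in~\eqref{eq:goal} have empty northeast quadrants, so $\mu$ leaves them unchanged. Both sides are then obtained by filling the hole of $C$ with a member of $\F$, because $\F$ is closed under deletion. So~\eqref{eq:goal} follows from the choice of $C$.

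Suppose instead that $\mu$ deletes one of these three quadrants. The permutation $A=C[\iota]$ is dead, and $C[V]\equiv_dA$. The interval $C[V]$ of $m$ is either kept or deleted as a whole. By Lemma~\ref{lem:game}(b), we may therefore replace $m$ by $E(A,\square)$ in~\eqref{eq:goal}. By Lemma~\ref{lem:good}(c), $\mu(E(A,\square))=\mu(g)$ for a good context $g$. Using~\eqref{eq:answer}, we see that the right side of~\eqref{eq:goal} is equivalent to
\[
\mu(C\,u\,hg\,u)[Z_R].
\]
The left side is $\mu(C\,u\,f_1\dotsm f_r\,u)[Z_R]$. By Lemmas~\ref{lem:absorb} and~\ref{lem:game}(b), both are equivalent to $\mu(Cu)[Z_R]$.
\end{proof}

\begin{theorem}\label{thm:negative}
For every $t\ge1$, there is no finite set $Q$ of decorated patterns, inclusive or not, such that
\[
S^{-t}(\Av(q_t))=\Av(Q).
\]
In particular, decorated patterns are not stable under $S^{-1}$.
\end{theorem}

\begin{proof}
Suppose that $Q$ exists. Let $d$ bound the depths of its members, and let $k\ge1$ bound all lengths occurring in them. Take $C$ from Proposition~\ref{prop:hide}. By Lemma~\ref{lem:game},
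\[
C[\delta]\ominus1\equiv_dC[\iota]\ominus1,
\]
so both or neither of these permutations lie in $\Av(Q)$. But $C$ is good, so $C[\delta]$ is live and $C[\iota]$ is dead. By Lemma~\ref{lem:live}, exactly one of the two permutations lies in $S^{-t}(\Av(q_t))$.
\end{proof}

\'Ulfarsson~\cite{U} remarked, without proof, that some barred patterns cannot be written as decorated patterns. We obtain a related separation for sets of permutations.

\begin{corollary}
Avoidance of finitely many decorated patterns, inclusive or not, is strictly less expressive than the first-order logic of the position and value orders.
\end{corollary}

\begin{proof}
Avoiding a decorated pattern is a first-order property, as one sees by restricting quantifiers to regions~\cite{ABF}. The same holds for inclusive regions. Substituting~\eqref{eq:rule} $t$ times shows that $S^{-t}(\Av(q_t))$ is first-order definable, and Theorem~\ref{thm:negative} applies.
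\end{proof}

\section{Open problems}

Does Theorem~\ref{thm:mesh} hold with ordinary decorated patterns when $t\ge2$? Our proof does not show this. An entry named for one test may lie in the region used by another, and deleting it can change how that region is sorted.

The mark in $q_t$ ensures that the decorated region contains a loose entry. Is there an example for Theorem~\ref{thm:negative} that uses only the avoidance of classical patterns, with no mark? More generally, can one decide, given a decorated pattern $q$, whether $S^{-1}(\Av(q))$ is describable?

\end{document}
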